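\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Tr}{\mathrm{Tr}\,}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\newenvironment{Proof}{\par\medskip\noindent{\em Proof.} \rm}{\hfill$\square$\par\medbreak}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title{\huge Two-sided Stein bounds for degenerate $U$-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
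We bound the Kolmogorov and Wasserstein distances between a normalized degenerate $U$-statistic of any order and the normal law by a Lyapunov term plus the third and fourth cumulants of the Wiener-It\^o integral with the same kernel. The cumulants enter linearly, whereas earlier quantitative de Jong theorems involve the square root of the fourth cumulant. Only a finite variance is assumed, and the inequality can be reversed up to the Lyapunov term. For homogeneous sums of variables with a regular Stein kernel, we obtain a similar two-sided estimate in total variation, with a smaller remainder. Applications are given to a combinatorial central limit theorem and to quadratic forms.
\end{abstract}

\section{Introduction}
Stein's method, combined with difference operators on product spaces, has led to several quantitative forms of the central limit theorem of de Jong \cite{dejong}. That theorem concerns degenerate, not necessarily symmetric $U$-statistics
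$$
W=\sum_{J\subset\{1,\ldots,n\},\ |J|=d}W_J,\qquad E[W^2]=1,
$$
of independent random variables $X_1,\ldots,X_n$, where $W_J$ is a function of $(X_i)_{i\in J}$ which is centered in each argument. Let
$$
\nabla_iW:=\sum_{J\ni i}W_J,\qquad \Inf_i:=E[(\nabla_iW)^2],\qquad \rho^2:=\max_i\Inf_i,
$$
and let $\kappa_3(W):=E[W^3]$ and $\kappa_4(W):=E[W^4]-3$. The theorem states that $W$ is close in law to a standard normal variable $\NN$ when $\kappa_4(W)$ and $\rho$ are small.

\medskip\noindent
Privault and Serafin \cite{PS} wrote such statistics as multiple stochastic integrals $W=I_d(f)$. They bounded the Wasserstein distance $d_W(W,\NN)$ by the standard deviation of a squared gradient plus third order terms, and then by norms of contractions of $f$, see Proposition~3.4 and Corollary~5.2 therein. The Kolmogorov distance $d_K$ was treated in \cite{PS2}. In terms of cumulants, the best general estimate known to us is
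\begin{equation}\label{old}
d_K(W,\NN)+d_W(W,\NN)\leq C\sqrt{|\kappa_4(W)|}+C_d\,\rho,
\end{equation}
due to D\"obler and Peccati \cite{DP} for $d_W$ and to D\"obler \cite{D1} for $d_K$, see also \cite{D2} for infinite sequences. On the other hand, a normalized element $G$ of a fixed Wiener chaos has a total variation distance $d_{TV}(G,\NN)$ of the exact order
$$
\kappa(G):=|\kappa_3(G)|+|\kappa_4(G)|,
$$
with no square root, as shown by Nourdin and Peccati \cite{NP} following \cite{BBNP}.

\medskip\noindent
In this paper we obtain this sharper rate for arbitrary independent variables, which may be discrete or have heavy tails. Let $G$ be the Wiener-It\^o integral with the same kernel $f$ as $W$, and consider the Lyapunov term
$$
\Lambda(W):=\sum_{i=1}^nE\big[\min\big(|\nabla_iW|^2,|\nabla_iW|^3\big)\big].
$$
Our main result, Theorem~\ref{main}, states that under the sole assumption $E[W^2]=1$ we have
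\begin{equation}\label{up}
d_K(W,\NN)+d_W(W,\NN)\leq C_d\big(\kappa(G)+\Lambda(W)\big),
\end{equation}
and conversely
\begin{equation}\label{low}
\kappa(G)\leq C_d\big(\min(d_K(W,\NN),d_W(W,\NN))+\Lambda(W)\big).
\end{equation}
Hence both distances have the exact order $\kappa(G)$ as soon as $\Lambda(W)$ is less than a small multiple of $\kappa(G)$. The term $\Lambda(W)$ cannot be removed from either inequality. When $d=1$ we have $\kappa(G)=0$, and \eqref{up} is the Berry-Esseen inequality in the truncated form of Osipov, see Chapter~V of \cite{petrov}.

\medskip\noindent
When $E[W^4]<\infty$ one can use the cumulants of $W$ itself. Corollary~\ref{dj} gives
\begin{equation}\label{up4}
d_K(W,\NN)+d_W(W,\NN)\leq C|\kappa_3(W)|+Cd\,|\kappa_4(W)|+C_d\Lambda(W).
\end{equation}
This implies \eqref{old} up to a factor depending on $d$, and it can be as small as the square of \eqref{old}. For homogeneous sums of i.i.d.\ variables with a regular Stein kernel, which include the Gaussian, gamma and beta examples of \cite{PS}, Theorem~\ref{tv} shows that
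\begin{equation}\label{uptv}
d_{TV}(W,\NN)+d_W(W,\NN)\leq C\Big(|\kappa_3(W)|+|\kappa_4(W)|+\sum_{i=1}^n\Inf_i^2\Big),
\end{equation}
again with a converse. Here $C$ depends on $d$ and on the law of $X_1$.

\medskip\noindent
As an application, Corollary~\ref{comb} improves the combinatorial central limit theorem in Theorem~5.4 of \cite{PS}, and squares its rate when $d$ is odd. For a normalized quadratic form $Q=\sum_{k\neq l}a_{k,l}X_kX_l$ with matrix $A$, Corollary~\ref{quad} yields
\begin{equation}\label{upq}
d_K(Q,\NN)+d_W(Q,\NN)\leq C\bigg(|\Tr A^3|+\Tr A^4+\beta^2\sum_{k=1}^n\Big(\sum_{l=1}^na_{k,l}^2\Big)^{3/2}\bigg),
\end{equation}
where $\beta=\max_kE[|X_k|^3]$. This sharpens the operator norm bound $C\beta^2\|A\|$ of G\"otze and Tikhomirov \cite{GT}, and the bounds of order $\sqrt{\Tr A^4}$ obtained under fourth moment assumptions in \cite{PS}, \cite{PS2}.

\medskip\noindent
The proofs use the spectral viewpoint of \cite{ledoux}, \cite{ACP}, which was brought to discrete settings in \cite{DP}, \cite{DK}. The main error term in Stein's method has the form $E[Vu(W)]$, where $V$ is a centered squared gradient. Instead of bounding it by $\|V\|_2$, we run the Ornstein-Uhlenbeck semigroup forward on $u$ and the resampling semigroup backward on $V$. This gains a second small factor, because $V$ has order less than $2d$. Second order treatments of the same term, by repeated use of the Stein equation, appear in \cite{NP}, \cite{MPS} on the Wiener space and in \cite{FL} for sums. In our setting there is no chain rule, and the resulting errors are controlled by a randomized concentration inequality in the spirit of Chen and Shao \cite{CS}. We also mention \cite{JLWZ}, where a bound linear in the variance of the nonlinear part is proved for symmetric statistics with a dominant linear part. We have not tried to optimize the dependence of the constants on $d$.

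\medskip\noindent
Section~\ref{s2} contains notation and preliminary estimates. In Section~\ref{s3} we prove \eqref{up4} and \eqref{uptv}, using finite difference and derivation operators respectively. The bounds \eqref{up} and \eqref{low} are derived in Section~\ref{s4}, and quadratic forms are considered in Section~\ref{s5}. Two moment estimates are postponed to the appendix, Section~\ref{s6}.

\section{Functionals of independent random variables}\label{s2}
Unless stated otherwise, $C$ is an absolute constant and $C_d$ depends only on $d$. Their values may change from line to line.

\subsubsection*{Multiple stochastic integrals}
Let $X=(X_1,\ldots,X_n)$ have independent coordinates, where $X_i$ has law $\mu_i$ on a standard Borel space $S_i$. We denote by $E_i$ the integration in $X_i$, and set $\nabla_i:=I-E_i$. For $A\subset\{1,\ldots,n\}$ we write $X_A:=(X_i)_{i\in A}$, $E_A:=\prod_{i\in A}E_i$ and $\nabla_A:=\prod_{i\in A}\nabla_i$. Any $F=F(X)\in L^2$ has the orthogonal Hoeffding decomposition
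$$
F=\sum_JF_J,\qquad F_J:=\nabla_JE_{J^c}F,\qquad\mbox{and}\qquad \nabla_AF=\sum_{J\supset A}F_J.
$$
Let $\pi_kF:=\sum_{|J|=k}F_J$, let $\HH_k$ be the range of $\pi_k$, and let $\HH_{\leq k}:=\HH_0\oplus\cdots\oplus\HH_k$.

Let $(S,\mu)$ be the disjoint union of the spaces $(S_i,\mu_i)$, and let $\Delta_k\subset S^k$ consist of the points whose coordinates lie in distinct $S_i$. The elements of $\HH_d$ are the multiple integrals
$$
I_d(f):=\sum_{i_1,\ldots,i_d\ \mathrm{distinct}}f(X_{i_1},\ldots,X_{i_d}),\qquad E[I_d(f)^2]=d!\|f\|^2,
$$
where $f\in L^2(\mu^{\otimes d})$ is symmetric, vanishes outside $\Delta_d$, and has zero integral over every $S_i$ in each variable. The framework of \cite{PS} corresponds to uniform measures on consecutive intervals. Throughout the paper,
$$
W=I_d(f)\in\HH_d,\qquad E[W^2]=1,\qquad \iota:=\sum_{i=1}^n\Inf_i^2 .
$$
Note that $\Inf_i\leq1$ and $\sum_i\Inf_i=d$.

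We will use the following hypercontractive inequality, see Propositions~3.11, 3.12 and 3.16 of \cite{MOO}. Let $r>2$, and let $\mathcal V_i\subset L^r(\mu_i)$ be finite-dimensional spaces which contain the constants and whose centered elements satisfy $\|g\|_r\leq b\|g\|_2$, with $b\geq1$. Then
\begin{equation}\label{hyper}
\|F\|_r\leq\big(2b\sqrt{r-1}\big)^k\|F\|_2,\qquad F\in(\mathcal V_1\otimes\cdots\otimes\mathcal V_n)\cap\HH_{\leq k}.
\end{equation}

\subsubsection*{Gaussian counterpart}
Let $(e_{i,a})_a$ be an orthonormal basis of the centered functions in $L^2(\mu_i)$, and expand $W$ in the products $\prod_{i\in J}e_{i,a_i}(X_i)$. Replacing the variables $e_{i,a}(X_i)$ by independent standard normal variables $N_{i,a}$ gives the Wiener-It\^o integral of $f$, which we denote by $G$. Let $f\otimes_rf$ be the contraction obtained by identifying and integrating $r$ variables, and set
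$$
c(f)^2:=\sum_{r=1}^{d-1}\|f\otimes_rf\|^2,\qquad t(f):=\Big(\frac{d!}{(d/2)!}\Big)^3\langle f\otimes_{d/2}f,f\rangle,
$$
with $t(f):=0$ for odd $d$. By the product formula and \S5.2 of \cite{NPbook} we have
\begin{equation}\label{gauss}
\kappa_3(G)=t(f),\qquad c(f)^2\leq\kappa_4(G)\leq C_d\,c(f)^2,
\end{equation}
and the symmetrization $f\tilde\otimes f$ of $f\otimes f$ satisfies
\begin{equation}\label{sym}
2\leq(2d)!\|f\tilde\otimes f\|^2\leq2+C_d\,c(f)^2.
\end{equation}

\subsubsection*{Finite difference operator}
Let $X'$ be an independent copy of $X$, and let $X^i$ be $X$ with $X_i$ replaced by $X_i'$. To $F=F(X)$ we associate the families
$$
F^\sharp:=(F(X^i))_{i\leq n},\qquad \delta F=(\delta_iF)_{i\leq n}:=F^\sharp-F.
$$
Operations on families are performed componentwise, and for a family $u=(u_i)_{i\leq n}$ we let
$$
m[u]:=\frac1{2d}\sum_{i=1}^nE[u_i\mid X],\qquad M[u]:=E\big[m[u]\big].
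$$
The value of $M$ does not change when $X$ and $X^i$ are exchanged in the $i$-th term, a property that we call reversibility. The operator $LF:=2m[\delta F]=-d^{-1}\sum_i\nabla_iF$ equals $-k/d$ on $\HH_k$, and reversibility gives
\begin{equation}\label{ibp}
M[\delta F_1\,\delta F_2]=-E[F_1LF_2],\qquad F_1,F_2\in L^2.
\end{equation}
In particular $LW=-W$. We set
$$
\xi:=\delta W,\qquad \Gamma:=m[\xi^2],\qquad V:=\Gamma-1,\qquad v:=\|V\|_2 .
$$
The next lemma is a variant of estimates in \cite{DP}, \cite{DK}.

\begin{lemma}\label{gam}
If $W\in L^4$, then
\begin{equation}\label{V}
V=\sum_{k=1}^{2d-1}\Big(1-\frac k{2d}\Big)\pi_k(W^2).
\end{equation}
Moreover $E[VW]=\kappa_3(W)/2$, $M[(\delta V)^2]\leq2v^2$, and $v^2\leq\kappa_4(W)+4^d\iota$.
\end{lemma}
\begin{Proof}
We have $W^2\in\HH_{\leq2d}$ and $L(W^2)=2\Gamma-2W^2$. This gives \eqref{V}, and the next two claims follow, using \eqref{ibp}. Further, $\pi_{2d}(W^2)=I_{2d}(\one_{\Delta_{2d}}f\tilde\otimes f)$, and
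$$
(2d)!\|\one_{\Delta_{2d}^c}f\tilde\otimes f\|^2\leq(2d)!\|\one_{\Delta_{2d}^c}f\otimes f\|^2=\binom{2d}d\sum_{J\cap J'\neq\emptyset}E[W_J^2]E[W_{J'}^2]\leq4^d\iota .
$$
Hence $\|\pi_{2d}(W^2)\|_2^2\geq2-4^d\iota$ by \eqref{sym}, and we conclude from \eqref{V} and
\begin{equation}\label{k4}
\kappa_4(W)=\sum_{k=1}^{2d-1}\|\pi_k(W^2)\|_2^2+\|\pi_{2d}(W^2)\|_2^2-2 .
\end{equation}
\end{Proof}

\subsubsection*{Truncated third moments}
Let $\psi(x):=\min(x^2,|x|^3)$, so that $\Lambda(W)=\sum_iE[\psi(\nabla_iW)]$ and $\psi(x+y)\leq8\psi(x)+8\psi(y)$. The function $y\mapsto y^{3/2}/(1+\sqrt y)$ is convex on $\R_+$ and lies between $\psi(\sqrt y)/2$ and $\psi(\sqrt y)$. By Jensen's inequality, for any $\sigma$-algebra $\mathcal G$ we thus have
\begin{equation}\label{jensen}
\psi\big(E[Y^2\mid\mathcal G]^{1/2}\big)\leq2E[\psi(Y)\mid\mathcal G].
\end{equation}
Since $\xi_i=\delta_i\nabla_iW$, these properties show that
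\begin{equation}\label{eta}
\iota\leq2\Lambda(W)\qquad\mbox{and}\qquad \eta:=M[\psi(\xi)]\leq\frac8d\,\Lambda(W).
\end{equation}
The odd function $q(x):=\int_0^x(|s|\wedge1)ds$ satisfies $0\leq xq(x)\leq\psi(x)$, together with the inequalities of Stroock-Varopoulos type
\begin{equation}\label{sv}
\max\Big(\psi(b-a),\big(\sqrt{\psi(b)}-\sqrt{\psi(a)}\big)^2\Big)\leq4(b-a)(q(b)-q(a)),\qquad a,b\in\R.
\end{equation}
Indeed, the first one follows from $q(b)-q(a)\geq2q((b-a)/2)$ for $a\leq b$. The second one follows from $|(\sqrt\psi)'|^2\leq9q'/4$ and the Cauchy-Schwarz inequality.

For $F\in\HH_d$ we will use the conditional standard deviations $s_A(F)\geq0$, familiar from the moment inequalities of \cite{GLZ} and defined by
$$
s_A(F)^2:=E[(\nabla_AF)^2\mid X_A]=\sum_{J\supset A}E[F_J^2\mid X_A].
$$

\begin{lemma}\label{sA}
We have $\sum_{A\neq\emptyset}E[\psi(s_A(W))]\leq C_d\Lambda(W)$.
\end{lemma}
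\begin{Proof}
For $F\in\HH_d$, relations \eqref{jensen}, \eqref{sv} and \eqref{ibp} give
$$
\sum_iE[\psi(\nabla_iF)]\leq4dM[\psi(\delta F)]\leq16dE[Fq(F)]\leq16dE[\psi(F)].
$$
Taking $F=\nabla_AW$, we find by induction that $\sum_{|A|=k}E[\psi(\nabla_AW)]\leq(16d)^{k-1}\Lambda(W)$ for $1\leq k\leq d$. It remains to apply \eqref{jensen} once more.
\end{Proof}

\subsubsection*{Stein equation}
For $h$ bounded and measurable, let $\St h$ be the bounded solution $g$ of $g'(x)-xg(x)=h(x)-E[h(\NN)]$. By Lemma~2.4 of \cite{CGS},
\begin{equation}\label{stb}
\|\St h\|_\infty+\|(\St h)'\|_\infty\leq C\|h\|_\infty .
\end{equation}
Let $P_tu(x):=E[u(e^{-t}x+\sqrt{1-e^{-2t}}\,\NN)]$ be the Ornstein-Uhlenbeck semigroup, with generator $\mathcal Ag:=g''-xg'$. For $u$ bounded and Lipschitz we set
$$
[u]_p:=\|u\|_\infty+\|u'\|_{L^p(\R)},\qquad p\in\{1,\infty\}.
$$
The cases $p=1$ and $p=\infty$ will correspond to $d_K$ and $d_W$.

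\begin{lemma}\label{ou}
Let $u$ be bounded and Lipschitz with $[u]_p<\infty$. Then $(\St u)'$ is bounded and Lipschitz, and for $s,t>0$ we have $[P_tu]_p\leq[u]_p$ and
$$
[(\St u)']_p\leq4\|u'\|_{L^p(\R)},\qquad [(P_tu)'']_p\leq\frac{[u]_p}{e^{2t}-1},\qquad \int_s^\infty(P_tu)''dt=-(\St P_su)'.
$$
\end{lemma}
\begin{Proof}
The claims on $(\St u)'$ for $p=\infty$ are in Lemma~2.4 of \cite{CGS}. For $p=1$, let $g_z:=\St\one_{(-\infty,z]}$. By Lemma~2.3 of \cite{CGS}, $|g_z'|\leq1$ and $xg_z(x)$ is increasing with values in $[-1,1]$. By the Stein equation, $g_z'$ then has total variation at most $3$, and we conclude from $\St u=-\int u'(z)g_z\,dz$. The bounds on $P_tu$ follow from its definition and from
$$
(P_tu)''(x)=\frac1{e^{2t}-1}E\big[(\NN^2-1)u(e^{-t}x+\sqrt{1-e^{-2t}}\,\NN)\big],\qquad E|\NN^2-1|\leq1 .
$$
The last identity follows from $\St u=-\int_0^\infty(P_tu)'dt$, see Proposition~3.5.1 of \cite{NPbook}.
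\end{Proof}

\section{Stein approximation bounds}\label{s3}
In this section we assume that $W\in L^4$. In view of the truncation of Section~\ref{s4}, we allow for a perturbation $R=R(X)\in L^2$, which is measured by the norm
$$
\|R\|_*:=E|R|+\sup_uM[|u\,\delta R|].
$$
The supremum is over the families $u$ such that $|u_i|\leq1$ and $m[u^2]\leq1$ a.s.

\subsubsection*{Concentration inequality}
The point of the next proposition is that it involves $v^2$ rather than $v$.

\begin{prop}\label{conc}
For all $z\in\R$ and $R\in L^2$ we have
$$
M\big[\xi^2\one_{\{|W-z|\leq|\xi|\}}\big]+P(|W-z|\leq|R|)\leq C\big(\eta+v^2+\|R\|_*\big).
$$
\end{prop}
\begin{Proof}
Changing $W$ into $-W$ if necessary, we assume that $z\geq0$. Let $\ell:=m[\psi(\xi)]$ and $r:=|R|\wedge1$, so that $\ell\leq\Gamma$ and $E[\ell]=\eta$. Consider the random functions of $y\in\R$ given by
$$
K(y):=m\big[\xi^2\one_{\{|y|\leq|\xi|\wedge1\}}\big]+\one_{\{|y|\leq r\}},\qquad
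\Psi(y):=-\int_y^\infty\big(K(s/2)+\one_{\{|s|\leq8\ell\}}\big)ds .
$$
The function $\Psi$ is nonpositive and nondecreasing, with $\|\Psi\|_\infty=20\ell+4r$, where the norm is the supremum in $y$. The left-hand side of the statement is at most $E[K(W-z)]+\eta+E|R|$. Let
$$
\Omega_0:=\{|V|\leq1/2,\ \ell\leq1/4\}.
$$
Since $K\leq2+V$, Markov's inequality gives $E[K(W-z)\one_{\Omega_0^c}]\leq10v^2+10\eta$. It remains to estimate $E[K(W-z)\one_{\Omega_0}]$.

\smallskip\noindent
$(i)$ On $\Omega_0$ we have $0<4\ell\leq1$, hence $m[\xi^2\one_{\{|\xi|>4\ell\}}]\leq m[\psi(\xi)]/(4\ell)=1/4$, and therefore $m[\xi^2\one_{\{|\xi|\leq4\ell\}}]\geq1/4$. If $|s|\leq4\ell$, then either $|y+s|\leq8\ell$ or $|y+s|/2\leq|y|$. As $K$ is nonincreasing in $|y|$ and bounded by $5/2$ on $\Omega_0$, we get $\Psi'(y+s)\geq K(y)\wedge1\geq2K(y)/5$. Consequently,
\begin{equation}\label{c1}
m\big[\xi(\Psi(y+\xi)-\Psi(y))\big]\geq\frac1{10}K(y)\one_{\Omega_0},\qquad y\in\R .
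\end{equation}

\noindent
$(ii)$ Define the cutoff
$$
w:=\big(1\wedge(2-2V)_+\big)\big(1\wedge(W+2)_+\big),
$$
and let $\omega:=w\wedge w^\sharp$ and $F:=w\Psi(W-z)$. We have $w=1$ on $\Omega_0\cap\{K(W-z)>0\}$. On $\{w>0\}$ we have $\Gamma\leq2$, $\|\Psi\|_\infty\leq44$ and $W\geq-2$. Since $F\leq0$, \eqref{ibp} yields
$$
M[\xi\,\delta F]=E[WF]\leq2E|F|\leq40\eta+8E|R| .
$$
On the other hand,
$$
\delta F=w\big(\Psi(W-z+\xi)-\Psi(W-z)\big)+(w^\sharp\Psi^\sharp-w\Psi)(W^\sharp-z),
$$
where
$$
w^\sharp\Psi^\sharp-w\Psi=\omega(\Psi^\sharp-\Psi)+(w^\sharp-w)_+\Psi^\sharp-(w-w^\sharp)_+\Psi .
$$
By \eqref{c1} and reversibility we obtain
\begin{equation}\label{c2}
\frac1{10}E[K(W-z)\one_{\Omega_0}]\leq40\eta+8E|R|+2T_1+T_2,
\end{equation}
with $T_1:=M[|\xi|(w-w^\sharp)_+\|\Psi\|_\infty]$ and $T_2:=M[|\xi|\,\omega\,\|\Psi^\sharp-\Psi\|_\infty]$.

\smallskip\noindent
$(iii)$ The first factor of $w$ equals $1$ when $V\leq1/2$, so that
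$$
(w-w^\sharp)_+\leq\one_{\{w>0\}}\big(|\xi|+2|\delta V|\one_{\{V^\sharp>1/2\}}\big).
$$
By reversibility, $M[\xi^2\one_{\{V^\sharp>1/2\}}]=E[\Gamma\one_{\{V>1/2\}}]\leq6v^2$. The Cauchy-Schwarz inequality and Lemma~\ref{gam} then give
$$
T_1\leq2E[20\ell+4r]+88\sqrt{6v^2}\sqrt{2v^2}\leq C(\eta+E|R|+v^2).
$$

\noindent
$(iv)$ For $x\in S_i$, let $X^{i,x}$ be $X$ with $X_i$ replaced by $x$, and let $Z_{i,x}:=W(X^{i,x})-W(X)$. Thus $m[g(\xi)]=(2d)^{-1}\sum_i\int g(Z_{i,x})\mu_i(dx)$ for $g\geq0$. The function $s\mapsto a^2\one_{\{|s|\leq2(|a|\wedge1)\}}$ increases with $|a|$ and has integral $4\psi(a)$, hence
\begin{equation}\label{c3}
\|\Psi^\sharp-\Psi\|_\infty\leq4|\delta r|+\frac{20}{2d}\sum_{i=1}^n\int|\delta\psi(Z_{i,x})|\,\mu_i(dx).
\end{equation}
Since $m[\omega^2\xi^2]\leq2$, separating the cases $|\xi|>1$ and $|\xi|\leq1$ shows that
$$
M[|\xi|\omega|\delta r|]\leq\eta+M[\omega(|\xi|\wedge1)|\delta R|]\leq\eta+\sqrt2\,\|R\|_* .
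$$
Next, let $Z=Z_{i,x}$ and $\phi:=\sqrt\psi$. By reversibility, \eqref{sv} and \eqref{ibp},
\begin{align*}
M[|\xi|\omega|\delta\psi(Z)|]&=2M[|\xi|\omega\,\phi(Z)|\delta\phi(Z)|]\\
&\leq M[\xi^2\omega^2\psi(Z)]+M[(\delta\phi(Z))^2]\leq2E[\psi(Z)]-4E[q(Z)LZ].
\end{align*}
We have $Z=(\nabla_iW)(X^{i,x})-\nabla_iW$, where for almost every $x$ the first term is in $\HH_{d-1}$ and the second one is in $\HH_d$. Hence $-LZ=Z-d^{-1}(\nabla_iW)(X^{i,x})$. As $q$ is odd, exchanging $X$ and $X^i$ gives $E[q(\xi_i)(\nabla_iW)(X^i)]=E[\xi_iq(\xi_i)]/2$, and so
$$
-\int E[q(Z_{i,x})LZ_{i,x}]\,\mu_i(dx)=\Big(1-\frac1{2d}\Big)E[\xi_iq(\xi_i)]\leq E[\psi(\xi_i)].
$$
By \eqref{c3} we find $T_2\leq C(\eta+\|R\|_*)$, and \eqref{c2} completes the proof.
\end{Proof}

\subsubsection*{Finite difference operator bound}
For $g\in\mathcal C^2(\R)$ with $g(W)\in L^1$, Taylor's formula and $LW=-W$ show that
\begin{equation}\label{taylor}
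L(g(W))=(\mathcal Ag)(W)+\EE(g''),
\end{equation}
where
$$
\EE(u):=Vu(W)+\RR(u),\qquad \RR(u):=2m\Big[\xi^2\int_0^1(1-s)\big(u(W+s\xi)-u(W)\big)ds\Big].
$$

\begin{lemma}\label{flow}
Let $U\in\HH_k$, let $g$ be bounded and continuous, and let $g_t:=P_tg$. Then
$$
\frac d{dt}\Big(e^{kt/d}E[Ug_t(W)]\Big)=-e^{kt/d}E[U\EE(g_t'')],\qquad t>0 .
$$
If $W$ has moments of all orders, this also holds for continuous $g$ of polynomial growth.
\end{lemma}
\begin{Proof}
Locally uniformly in $t>0$, the function $\partial_tg_t=\mathcal Ag_t$ has at most linear, resp.\ polynomial, growth, so we may differentiate under the expectation. We then use \eqref{taylor} and $E[UL(g_t(W))]=-(k/d)E[Ug_t(W)]$.
\end{Proof}

In contrast with Proposition~3.4 of \cite{PS}, the following bound contains the variance of the squared gradient and not its standard deviation.

\begin{theorem}\label{second}
For $W\in L^4$ and $R\in L^2$ we have
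$$
d_K(W+R,\NN)+d_W(W+R,\NN)\leq C\big(|\kappa_3(W)|+d\,\Var[\Gamma]+\Lambda(W)+\|R\|_*\big).
$$
\end{theorem}
\begin{Proof}
We have $d_W(W+R,W)\leq E|R|$ and $d_K(W+R,W)\leq\sup_zP(|W-z|\leq|R|)$. By Proposition~\ref{conc} and \eqref{eta}, it is therefore enough to treat the case $R=0$. Let $\varepsilon:=\eta+v^2$ and $p\in\{1,\infty\}$.

\smallskip\noindent
$(i)$ We first show that, for $u$ bounded and Lipschitz,
\begin{equation}\label{err}
E|\RR(u)|\leq C\varepsilon[u]_p\qquad\mbox{and}\qquad\|\EE(u)\|_2\leq C\sqrt\varepsilon\,[u]_p .
\end{equation}
Assume that $[u]_p=1$. If $p=\infty$, then $|\RR(u)|\leq2m[\psi(\xi)]$. If $p=1$, then
$$
|\RR(u)|\leq\int_\R|u'(z)|\,m\big[\xi^2\one_{\{|W-z|\leq|\xi|\}}\big]dz,
$$
and Proposition~\ref{conc} applies. This proves the first inequality. In both cases $|\RR(u)|\leq2(1+V)$. Distinguishing $V\leq1$ from $V>1$, we get $\RR(u)^2\leq4|\RR(u)|+16V^2$, which gives the second one.

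\smallskip\noindent
$(ii)$ The distances $d_K(W,\NN)$ and $d_W(W,\NN)$ are the suprema of $|E[h(W)]-E[h(\NN)]|$ over the functions $h$ with $h'\in\mathcal C_c^\infty(\R)$ and $\|h'\|_{L^p(\R)}\leq1$, for $p=1$ and $p=\infty$ respectively. Fix such an $h$ and let $u:=(\St h)'$, so that $[u]_p\leq4$. Taking expectations in \eqref{taylor} with $g'=\St h$, we find
\begin{equation}\label{first}
|E[h(W)]-E[h(\NN)]|\leq|E[Vu(W)]|+C\varepsilon .
\end{equation}

\noindent
$(iii)$ Let $u_t:=P_tu$ and $V_t:=\sum_{k=1}^{2d-1}e^{kt/d}\pi_kV$. By \eqref{V} we have $V_0=V$ and
\begin{equation}\label{Vt}
\|V_t-V\|_2\leq(e^{(2-1/d)t}-1)v\leq e^{-t/d}(e^{2t}-1)v .
\end{equation}
As $t\to\infty$ we have $u_t(x)=u_t(0)+xu_t'(0)+O(e^{-2t}x^2)$ uniformly in $x$, and $e^tu_t'(0)\to a:=E[\NN u(\NN)]$. Since $E[V_t]=0$, $E[V_tW]=e^t\kappa_3(W)/2$ and $e^{-2t}\|V_t\|_2\to0$, it follows that
$$
\lim_{t\to\infty}E[V_tu_t(W)]=\frac a2\kappa_3(W),\qquad |a|\leq4 .
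$$
We integrate the identity of Lemma~\ref{flow} over $(s,\infty)$, write $V_t=V+(V_t-V)$, and use the last relation in Lemma~\ref{ou}. This gives, for $s>0$,
$$
E[V_su_s(W)]=\frac a2\kappa_3(W)-E\big[V\EE\big((\St u_s)'\big)\big]+\int_s^\infty E[(V_t-V)\EE(u_t'')]\,dt .
$$
By \eqref{err}, \eqref{Vt} and Lemma~\ref{ou}, the last two terms are bounded by
$$
Cv\sqrt\varepsilon\,\Big(1+\int_0^\infty e^{-t/d}dt\Big)\leq Cd\,\varepsilon,
$$
uniformly in $s$. Letting $s\to0$, we obtain $|E[Vu(W)]|\leq2|\kappa_3(W)|+Cd\,\varepsilon$. We conclude by \eqref{first} and \eqref{eta}.
\end{Proof}

Combining Theorem~\ref{second} with Lemma~\ref{gam} and \eqref{eta} gives the next result.

\begin{corollary}\label{dj}
The bound \eqref{up4} holds for every $W\in\HH_d\cap L^4$ with $E[W^2]=1$.
\end{corollary}

To compare with \eqref{old}, note that $|\kappa_3(W)|\leq2v$ and $\Lambda(W)\leq2dM[|\xi|^3]\leq2dM[\xi^4]^{1/2}$. By Lemmas~2.11 and 2.12 of \cite{DP}, both $v^2$ and $M[\xi^4]$ are at most $4|\kappa_4(W)|+C_d\rho^2$. Hence, in the nontrivial range $|\kappa_4(W)|\leq1$, the right-hand side of \eqref{up4} is at most $C_d$ times that of \eqref{old}.

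\subsubsection*{Derivation operator bounds}
We now consider homogeneous sums
\begin{equation}\label{hs}
W=\sum_{|J|=d}a_J\prod_{i\in J}X_i,\qquad\sum_Ja_J^2=1,
\end{equation}
of real centered variables with unit variance, under the following condition.
\begin{itemize}
\item[(S)] The $X_i$ are i.i.d., with a density $p_X$ which is positive and $\mathcal C^1$ on an open interval and vanishes elsewhere. Moreover $X_1$, $\varphi(X_1)$ and $\varphi'(X_1)$ have moments of all orders, where $\varphi(x):=p_X(x)^{-1}\int_x^\infty yp_X(y)dy$ is the Stein kernel of $X_1$.
\end{itemize}
This condition holds for standardized Gaussian, gamma and beta laws, whose Stein kernels are polynomials.

\begin{theorem}\label{tv}
Under (S), every sum \eqref{hs} satisfies \eqref{uptv}, with $C$ depending only on $d$ and $p_X$. Conversely, for every $\gamma>0$ there exist $h_3,h_4\in\mathcal C_c^\infty(\R)$, depending only on $\gamma$, $d$ and $p_X$, such that $E[h_3(\NN)]=E[h_4(\NN)]=0$ and
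\begin{equation}\label{lowtv}
|\kappa_3(W)|+|\kappa_4(W)|\leq2|E[h_3(W)]|+2|E[h_4(W)]|+\gamma\iota .
\end{equation}
\end{theorem}
\begin{Proof}
In this proof the constants may depend on $d$ and $p_X$. We write $\kappa_j=\kappa_j(W)$ and $\varepsilon:=|\kappa_4|+\iota$, so that $v^2\leq C\varepsilon$ by Lemma~\ref{gam}. Define
$$
DF:=\frac1d\sum_{i=1}^n\varphi(X_i)\,\partial_iW\,\partial_iF,\qquad Y:=DW-1 .
$$
Recall that $E[X_1g(X_1)]=E[\varphi(X_1)g'(X_1)]$ for $\mathcal C^1$ functions $g$ with $\varphi(X_1)g'(X_1)\in L^1$. Since $W=d^{-1}\sum_iX_i\partial_iW$ and $\partial_iW$ does not depend on $X_i$, this gives $E[WF]=E[DF]$. In particular $E[Y]=0$, and
\begin{equation}\label{D}
E\big[U(Wg(W)-g'(W))\big]=E[UYg'(W)]+E[g(W)DU],\qquad U\in\{1,Y\},
\end{equation}
for $g\in\mathcal C^1(\R)$ with $g'$ of polynomial growth. The Hermite polynomials satisfy $H_{j+1}=xH_j-H_j'$, hence taking $U=1$ we find
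\begin{equation}\label{YH}
E[YH_1(W)]=\kappa_3/2,\qquad E[YH_2(W)]=\kappa_4/3 .
\end{equation}

\noindent
$(i)$ We claim that, for Lipschitz $u$,
\begin{equation}\label{norms}
\|Y\|_2+\|DY\|_2\leq C\sqrt\varepsilon,\qquad\|\EE(u)\|_2\leq C\sqrt\varepsilon\,\big(|u(0)|+\|u'\|_\infty\big).
\end{equation}
Let $\mathcal V$ be the space of polynomials of degree at most $3$ in $x$, $\varphi(x)$, $\varphi'(x)$. The variables $W$, $\partial_iW$, $V$, $Y$ and $DY$ belong to $\mathcal V^{\otimes n}\cap\HH_{\leq3d-2}$. By \eqref{hyper} and H\"older's inequality, all $L^r$ norms, $1\leq r<\infty$, are equivalent on this space, uniformly in $n$. Thus $\|V(1+|W|)\|_2\leq Cv$ and
$$
\big\|m[|\xi|^3]\big\|_2\leq C\sum_i\Inf_i^{3/2}\leq C\sqrt{d\iota},
$$
which proves the bound on $\EE(u)$. Next, we have
$$
Y-V=\frac1d\sum_iF_i,\qquad F_i:=\Big(\varphi(X_i)-\frac{1+X_i^2}2\Big)(\partial_iW)^2\in\HH_{\leq2d-1},
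$$
and $E_iF_i=0$. The Hoeffding component of index $J$ of $\sum_iF_i$ thus involves only the $F_i$ with $i\in J$, so that $\|\sum_iF_i\|_2^2\leq2d\sum_i\|F_i\|_2^2\leq C\iota$. This bounds $\|Y\|_2$. Finally, in each variable $Y$ belongs to the span of $1,x,x^2,\varphi$, on which $E[\varphi(X_1)g'(X_1)^2]\leq C\,\Var[g(X_1)]$ by finite dimensionality. Therefore
$$
(E|DY|)^2\leq E[DW]\,\frac1d\sum_iE[\varphi(X_i)(\partial_iY)^2]\leq C\sum_iE[(\nabla_iY)^2]\leq C\|Y\|_2^2,
$$
and \eqref{norms} follows.

\smallskip\noindent
$(ii)$ Let $c_j(g):=E[g(\NN)H_j(\NN)]/j!$ and $\bar g:=g-\sum_{j=0}^2c_j(g)H_j$. We claim that
\begin{equation}\label{high}
|E[U\bar g(W)]|\leq C\|U\|_2\sqrt\varepsilon,\qquad U\in\HH_{\leq3d-1},
\end{equation}
whenever $\|g'''\|_\infty\leq1$ or $[g]_\infty\leq1$. We may assume that $U\in\HH_k$ with $k<3d$. Let $g_t:=P_t\bar g$.

In the first case $\|g_t'''\|_\infty\leq e^{-3t}$, and $g_t$, $g_t'$, $g_t''$ have zero Gaussian means. Hence $|g_t''(0)|\leq e^{-3t}$ and $|g_t(x)|\leq Ce^{-3t}(1+|x|^3)$. As $k/d<3$, \eqref{high} follows from \eqref{norms} by integrating the identity of Lemma~\ref{flow} over $(0,\infty)$.

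In the second case we integrate over $(s,1)$ and get
$$
e^{ks/d}E[Ug_s(W)]=e^{k/d}E[Ug_1(W)]+E\Big[U\EE\Big(\int_s^1e^{kt/d}g_t''\,dt\Big)\Big].
$$
The first case applies to $g_1=\overline{P_1g}$, by Lemma~\ref{ou}. Moreover $g_t''=(P_tg)''-2c_2(g)e^{-2t}$. Writing $e^{kt/d}=1+(e^{kt/d}-1)$, we see from Lemma~\ref{ou} that the norm $[\,\cdot\,]_\infty$ of the inner integral is bounded uniformly in $s$. We obtain \eqref{high} by letting $s\to0$.

\smallskip\noindent
$(iii)$ By \eqref{high} and \eqref{norms} we have $|E[YH_3(W)]|\leq C\varepsilon$. Together with \eqref{D} and \eqref{YH}, this gives
$$
|E[H_j(W)DY]|=\big|E[YH_{j+1}(W)]-E[Y^2H_j'(W)]\big|\leq C(|\kappa_3|+\varepsilon),\qquad j=0,1,2 .
$$
Using \eqref{high} with $U=DY$, we deduce that
\begin{equation}\label{DY}
|E[g(W)DY]|\leq C(|\kappa_3|+\varepsilon)[g]_\infty .
\end{equation}
Now let $h'\in\mathcal C_c^\infty(\R)$, with $\|h\|_\infty\leq1$ or $\|h'\|_\infty\leq1$. As in \cite{NP}, we solve the Stein equation twice and set $u:=(\St h)'$, $g:=\St u$. By \eqref{stb} and Lemma~\ref{ou} we have $[g]_\infty\leq C$, and two applications of \eqref{D} yield
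$$
E[h(W)]-E[h(\NN)]=-E[Yu(W)]=E[Y^2g'(W)]+E[g(W)DY].
$$
Thus \eqref{uptv} follows from \eqref{norms} and \eqref{DY}.

\smallskip\noindent
$(iv)$ Fix $\chi\in\mathcal C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. For $b\geq1$ and $j\in\{3,4\}$, let
$$
g(x):=(1-\chi(x/b))H_{j-1}(x),\qquad h_j:=H_j-(xg-g').
$$
Then $h_j\in\mathcal C_c^\infty(\R)$, $E[h_j(\NN)]=0$, and $\kappa_j-E[h_j(W)]=E[Yg'(W)]$ by \eqref{D}. The quantities $\|g^{(4)}\|_\infty$ and $|c_l(g')|$, $l\leq2$, are at most $C/b$. Applying \eqref{high} to a multiple of $g'$ and using \eqref{YH}, we get
$$
|\kappa_j-E[h_j(W)]|\leq\frac Cb\big(|\kappa_3|+|\kappa_4|+\iota\big),\qquad j=3,4 .
$$
This gives \eqref{lowtv} for $b$ large enough.
\end{Proof}

If in addition $E[X_1^3]=0$ and $E[X_1^4]>3$, the remainder $\iota$ can be dropped, by a mixture argument taken from \cite{NPPS}. Indeed, $E[W^4]$ is unchanged when the $X_i$ are replaced by products $\sigma_iN_i$ of independent variables, where $N_i$ is standard normal, $E[\sigma_i^2]=1$ and $E[\sigma_i^4]=E[X_1^4]/3$. Conditioning on $(\sigma_i)_i$ and using \eqref{gauss}, we get
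$$
\kappa_4(W)\geq3\,\Var\Big[\sum_Ja_J^2\prod_{i\in J}\sigma_i^2\Big]\geq(E[X_1^4]-3)\,\iota .
$$
In this case the distances $d_{TV}$, $d_K$ and $d_W$ between $W$ and $\NN$ all have the exact order $|\kappa_3(W)|+\kappa_4(W)$.

\section{Multiple stochastic integrals with finite variance}\label{s4}
In this section $W$ is only assumed to be square-integrable.

\subsubsection*{Truncation and Gaussian replacement}
\begin{lemma}\label{trunc}
We can write $W=\widetilde W+R$, where $\widetilde W,R\in\HH_d$, $\widetilde W$ is bounded, and
$$
|1-E[\widetilde W^2]|+E[R^2]+\|R\|_*+\sum_{A\neq\emptyset}E\big[s_A(\widetilde W)^3+s_A(\widetilde W)^4\big]\leq C_d\Lambda(W).
$$
\end{lemma}
\begin{Proof}
Let $s_A:=s_A(W)$ and $\Sigma:=\sum_{A\neq\emptyset}E[\psi(s_A)]$. By Lemma~\ref{sA}, it suffices to bound each term by $C_d\Sigma$. For $|J|=d$, let $B_J:=\bigcup_{\emptyset\neq A\subset J}\{s_A>1\}$, and partition this event into $\sigma(X_J)$-measurable events $B_{J,A}\subset\{s_A>1\}$, $\emptyset\neq A\subset J$. Define
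$$
\widetilde W:=\sum_J\nabla_J(W_J\one_{B_J^c}),\qquad R_A:=\sum_{J\supset A}\nabla_J(W_J\one_{B_{J,A}}),\qquad R:=\sum_{A\neq\emptyset}R_A .
$$
These variables are in $\HH_d$, and $\widetilde W$ is bounded because $s_J=|W_J|$. Since $\nabla_J$ is an orthogonal projection,
$$
E[R^2]\leq\sum_JE[W_J^2\one_{B_J}]=E[WR]\leq\sum_{A\neq\emptyset}E[s_A^2\one_{\{s_A>1\}}]\leq\Sigma,
$$
and consequently $|1-E[\widetilde W^2]|\leq2\Sigma$.

Next, consider any $F=\sum_{|J|=d}\nabla_JY_J$ with $Y_J\in L^2(\sigma(X_J))$, and let $y:=(\sum_{J\supset A}E[Y_J^2\mid X_A])^{1/2}$. Given $X_A$, the operator $\nabla_{J\setminus A}$ is a contraction in $L^2$, while $\nabla_A=\sum_{B\subset A}(-1)^{|B|}E_B$. Minkowski's inequality thus gives $s_A(F)\leq\sum_{B\subset A}E_By$, hence $\|s_A(F)\|_p\leq2^d\|y\|_p$ for $p\geq1$. In particular, for $A\neq\emptyset$ and $p=3,4$,
\begin{align*}
E[s_A(\widetilde W)^p]&\leq2^{dp}E[s_A^p\one_{\{s_A\leq1\}}]\leq2^{dp}E[\psi(s_A)],\\
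E[s_A(R_A)]&\leq2^dE[s_A\one_{\{s_A>1\}}]\leq2^dE[\psi(s_A)].
\end{align*}
It remains to show that $\|R_A\|_*\leq3E[s_A(R_A)]$. As $R_A=\nabla_AR_A$, we have
$$
E[R_A^2\mid X_A]=s_A(R_A)^2,\qquad\frac1{2d}\sum_{j\notin A}E[(\delta_jR_A)^2\mid X_A]=\frac{d-|A|}d\,s_A(R_A)^2 .
$$
The first identity gives $E|R_A|\leq E[s_A(R_A)]$. Let $|u_j|\leq1$ and $m[u^2]\leq1$. In $M[|u\,\delta R_A|]$, the indices $j\in A$ contribute at most $E|R_A|$. The other indices contribute at most $E[s_A(R_A)]$, by the Cauchy-Schwarz inequality given $X$, Jensen's inequality given $X_A$, and the second identity.
\end{Proof}

The next lemma is a version of the invariance principle of \cite{rotar}, \cite{MOO}, and is proved by the same Lindeberg argument.

\begin{lemma}\label{lind}
For $h\in\mathcal C_c^\infty(\R)$ we have
$$
|E[h(W)]-E[h(G)]|\leq C_d\big(\|h''\|_\infty+\|h'''\|_\infty\big)\Lambda(W).
$$
\end{lemma}
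\begin{Proof}
For $F\in\HH_d$, let $F^{[j]}$ be obtained by replacing $e_{i,a}(X_i)$ with $N_{i,a}$ for $i\leq j$, and let $\mathcal G_j:=\sigma(X_{j+1},\ldots,X_n)$. Given $\mathcal G_j$, the variable $F^{[j]}$ belongs to the sum of the Wiener chaoses of order at most $d$, and has second moment $\sigma^2:=E[F^2\mid\mathcal G_j]$. By Gaussian hypercontractivity and \eqref{jensen},
\begin{equation}\label{hyb}
E[\psi(F^{[j]})]\leq E[\min(\sigma^2,C_d\sigma^3)]\leq C_dE[\psi(F)].
\end{equation}
We have $W^{[j-1]}=Y+Z$ and $W^{[j]}=Y+Z'$, where $Y:=(E_jW)^{[j]}$, $Z:=(\nabla_jW)^{[j-1]}$ and $Z':=(\nabla_jW)^{[j]}$. Given the variables $X_i$ and $N_{i,a}$ with $i\neq j$, $Y$ is constant, while $Z$ and $Z'$ are centered with equal variances. Taylor's formula then gives
$$
|E[h(W^{[j-1]})]-E[h(W^{[j]})]|\leq\big(\|h''\|_\infty+\|h'''\|_\infty\big)E[\psi(Z)+\psi(Z')].
$$
We conclude by applying \eqref{hyb} to $F=\nabla_jW$ and summing over $j$.
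\end{Proof}

\subsubsection*{Two-sided bound}
\begin{theorem}\label{main}
Let $d\geq1$, let $W\in\HH_d$ satisfy $E[W^2]=1$, and let $G$ be its Gaussian counterpart. Then \eqref{up} and \eqref{low} hold. Equivalently, for $\mathrm{dist}\in\{d_K,d_W\}$ we have
$$
C_d^{-1}\big(\kappa(G)+\Lambda(W)\big)\leq\mathrm{dist}(W,\NN)+\Lambda(W)\leq C_d\big(\kappa(G)+\Lambda(W)\big).
$$
\end{theorem}
\begin{Proof}
$(i)$ Write $\Lambda=\Lambda(W)$. Since $d_K(W,\NN)+d_W(W,\NN)\leq3$, in proving \eqref{up} we may assume that $\Lambda\leq1$ and that $\sigma:=\|\widetilde W\|_2\geq1/2$ in Lemma~\ref{trunc}. Let
$$
\widehat W=I_d(\hat f):=\widetilde W/\sigma,\qquad\widehat R:=W-\widehat W=R+(\sigma-1)\widehat W .
$$
We have $\|\widehat W\|_*\leq2$ and $|\sigma-1|\leq C_d\Lambda$, hence
$$
\|\widehat R\|_*+E[\widehat R^2]\leq C_d\Lambda,\qquad\Lambda(\widehat W)\leq8\Lambda+8dE[\widehat R^2]\leq C_d\Lambda .
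$$
In particular, $g:=\hat f-f$ satisfies $\|g\|^2\leq C_d\Lambda$. Since $\|f_1\otimes_rf_2\|\leq\|f_1\|\|f_2\|$, it follows that
$$
c(\hat f)^2\leq C_d(c(f)^2+\Lambda).
$$
For even $d$, the trilinear form $\langle f_1\otimes_{d/2}f_2,f_3\rangle$ is symmetric on symmetric kernels. The part of $t(f+g)$ which is linear in $g$ is therefore a multiple of $\langle f\otimes_{d/2}f,g\rangle$, and
$$
|t(\hat f)-t(f)|\leq C_d\big(c(f)\|g\|+\|g\|^2\big)\leq C_d(c(f)^2+\Lambda).
$$
Now Lemma~\ref{mom} of the appendix, Lemma~\ref{trunc} and \eqref{V} show that
$$
|\kappa_3(\widehat W)|+\Var\big[m[(\delta\widehat W)^2]\big]\leq C_d\big(|t(f)|+c(f)^2+\Lambda\big).
$$
We obtain \eqref{up} from \eqref{gauss} and Theorem~\ref{second} applied to $\widehat W$ and $\widehat R$.

\smallskip\noindent
$(ii)$ Let $h_3,h_4$ be given by Theorem~\ref{tv} for the standard normal density and $\gamma=1$. These functions depend only on $d$. In a Gaussian homogeneous sum, replacing each variable by a normalized sum of $k$ independent copies preserves the law and divides $\iota$ by $k$. For such sums, \eqref{lowtv} therefore holds without the term $\gamma\iota$. Since $G$ is a limit of normalized Gaussian homogeneous sums in $L^2$, hence in $L^4$, we get
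$$
\kappa(G)\leq2|E[h_3(G)]|+2|E[h_4(G)]| .
$$
Lemma~\ref{lind} then yields
\begin{equation}\label{low2}
\kappa(G)\leq2\sum_{j=3}^4|E[h_j(W)]-E[h_j(\NN)]|+C_d\Lambda .
\end{equation}
Each term of the sum is at most $\|h_j'\|_{L^1(\R)}d_K(W,\NN)$ and at most $\|h_j'\|_\infty d_W(W,\NN)$, which proves \eqref{low}.
\end{Proof}

Theorem~\ref{main} extends to infinite sequences $(X_i)_{i\geq1}$, as considered in \cite{PS}. Indeed, the normalized variables $E[W\mid X_1,\ldots,X_n]$ converge to $W$ in $L^2$. Under this convergence $\kappa(G)$ and $\Lambda(W)$ are continuous and both distances are lower semicontinuous, so that \eqref{up} and \eqref{low2} pass to the limit.

The following examples, in which $\epsilon_l$ and $\epsilon_{j,l}$ are independent symmetric signs, show that $\Lambda(W)$ is needed on both sides.
\begin{description}
\item[Upper bound.] For $W=k^{-1/2}\sum_{j=1}^k\epsilon_{j,1}\cdots\epsilon_{j,d}$ we have $\kappa(G)=(3^d-3)/k$ and $\Lambda(W)=d/\sqrt k$. As $W$ is a normalized binomial variable, both distances are of order $1/\sqrt k$. Thus $\Lambda(W)$ cannot be replaced in \eqref{up} by a quantity of smaller order.
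\item[Lower bound.] For $d\geq2$, the product $W=\epsilon_1\cdots\epsilon_{d-1}\NN$ of independent factors is exactly normal, while $\kappa(G)=3^d-3$.
\end{description}

\subsubsection*{Combinatorial central limit theorem}
Let $W$ be a homogeneous sum \eqref{hs} of independent centered variables with unit variance, and let $\beta:=\max_iE[|X_i|^3]$. Then $G$ is the same sum with Gaussian variables, and \eqref{hyper} shows that
\begin{equation}\label{Lhs}
\Lambda(W)\leq C_d\beta^d\sum_i\Inf_i^{3/2}\leq C_d\beta^d\rho .
\end{equation}
Following \cite{BJ} and \cite{PS}, consider a family $\mathcal K$ of sets of size $d$ and real weights $b_1,\ldots,b_n$, and take $a_J$ proportional to $\one_{\mathcal K}(J)\prod_{i\in J}b_i$. Let
$$
\alpha:=\sum_{(J,J')}a_J^2a_{J'}^2,
$$
where the sum is over the pairs of disjoint sets in $\mathcal K$ whose union admits another partition into two sets of $\mathcal K$. In this notation, Theorem~5.4 of \cite{PS} bounds $d_W(W,\NN)$ by $C_d(E[X_1^4])^d(\sqrt\alpha+\sqrt\rho)$ in the i.i.d.\ case.

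\begin{corollary}\label{comb}
We have
$$
d_K(W,\NN)+d_W(W,\NN)\leq
\begin{cases}
C_d(\alpha+\beta^d\rho)&\mbox{if $d$ is odd},\\
C_d(\sqrt\alpha+\beta^d\rho)&\mbox{if $d$ is even}.
\end{cases}
$$
\end{corollary}
\begin{Proof}
We view $a$ as a symmetric function of $d$ indices which vanishes on diagonals. For $1\leq r<d$ we have
$$
d!^4\|f\otimes_rf\|^2=\sum_{x,x',y,z}a(x,y)a(x',z)a(x,z)a(x',y),
$$
where $x,x'$ are $r$-tuples and $y,z$ are $(d-r)$-tuples. By the product form of $a$, any nonzero term equals $a_J^2a_{J'}^2$, where $J$ and $J'$ are the sets of entries of $(x,y)$ and $(x',z)$. If these sets are disjoint, then $(J,J')$ is counted in $\alpha$. The intersecting pairs contribute at most $C_d\iota\leq C_d\rho^2$. Hence $c(f)^2\leq C_d(\alpha+\rho^2)$. Since $|t(f)|\leq C_dc(f)$, and $t(f)=0$ for odd $d$, the claim follows from \eqref{up}, \eqref{gauss} and \eqref{Lhs}.
\end{Proof}

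\section{Quadratic functionals}\label{s5}
Let $A=(a_{k,l})_{k,l\leq n}$ be a symmetric matrix with zero diagonal and $2\,\Tr A^2=1$, and let $r_k^2:=\sum_la_{k,l}^2$. We consider
$$
Q:=\sum_{k,l=1}^na_{k,l}X_kX_l,
$$
where the $X_k$ are independent and centered, with unit variance and $E[|X_k|^3]\leq\beta$.

\begin{corollary}\label{quad}
The bound \eqref{upq} holds, and conversely
$$
|\Tr A^3|+\Tr A^4\leq C\Big(\min(d_K(Q,\NN),d_W(Q,\NN))+\beta^2\sum_kr_k^3\Big).
$$
Under (S) we also have, with a constant depending on $p_X$,
$$
d_{TV}(Q,\NN)\leq C\bigg(\Big|2\,\Tr A^3+(E[X_1^3])^2\sum_{k,l}a_{k,l}^3\Big|+\Tr A^4\bigg).
$$
\end{corollary}
\begin{Proof}
We have $\kappa_3(G)=8\,\Tr A^3$, $\kappa_4(G)=48\,\Tr A^4$ and $\Inf_k=4r_k^2$, so the first two claims follow from Theorem~\ref{main} and \eqref{Lhs}. For the last one we use Theorem~\ref{tv} and the identity
$$
\kappa_3(Q)=8\,\Tr A^3+4(E[X_1^3])^2\sum_{k,l}a_{k,l}^3 .
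$$
Since $s_{\{k\}}(Q)=2r_k|X_k|$ and $s_{\{k,l\}}(Q)=2|a_{k,l}X_kX_l|$, both $\iota$ and $\sum_{B\neq\emptyset}E[s_B(Q)^4]$ are at most $C\sum_kr_k^4\leq C\,\Tr A^4$. Hence $|\kappa_4(Q)|\leq C\,\Tr A^4$ by \eqref{k4}, \eqref{sym} and Lemmas~\ref{gam} and \ref{mom}.
\end{Proof}

Let $\lambda_1,\ldots,\lambda_n$ be the eigenvalues of $A$. Jensen's inequality gives $r_k^3\leq(|A|^3)_{k,k}$, hence \eqref{upq} implies the bound of Lyapunov type
$$
d_K(Q,\NN)+d_W(Q,\NN)\leq C\beta^2\sum_{k=1}^n|\lambda_k|^3 .
$$
Here $\sum_k|\lambda_k|^3\leq\sqrt{\Tr A^4}\leq\|A\|$, and the last two quantities are the rates found in \cite{PS}, \cite{PS2} and in \cite{GT} respectively.

For example, let $A$ be the normalized adjacency matrix of a regular graph on $n$ vertices with no triangles. Then $\Tr A^3=0$ and $\sum_kr_k^3=(8n)^{-1/2}$. By Corollary~\ref{quad}, both distances have the exact order $\Tr A^4$ as soon as $\Tr A^4\geq C\beta^2/\sqrt n$ with $C$ large enough, whereas the earlier bounds are of order at least $\sqrt{\Tr A^4}$. This range is not empty, since a disjoint union of $k$ copies of a regular complete bipartite graph has $\Tr A^4=1/(8k)$, whatever the degree.

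\section{Appendix - moment estimates}\label{s6}
The following lemma was used in Theorem~\ref{main} and Corollary~\ref{quad}. The identity \eqref{mult} in its proof is the multiplication formula of \cite{PS}, written in terms of Hoeffding components.

\begin{lemma}\label{mom}
Let $F=I_d(g)\in\HH_d\cap L^4$ and $s_A:=s_A(F)$. Then
$$
\sum_{k=1}^{2d-1}\|\pi_k(F^2)\|_2^2\leq C_d\Big(c(g)^2+\sum_{A\neq\emptyset}E[s_A^4]\Big),\qquad|E[F^3]-t(g)|\leq C_d\sum_{A\neq\emptyset}E[s_A^3].
$$
\end{lemma}
\begin{Proof}
In each product $F_JF_{J'}$ we insert $I=E_i+\nabla_i$ for every $i\in J\cap J'$. This gives
\begin{equation}\label{mult}
F^2=\sum_{(A,T,T')}\nabla_AZ_{A,T,T'},\qquad Z_{A,T,T'}:=\sum_BE_B\big[F_{A\cup B\cup T}F_{A\cup B\cup T'}\big],
\end{equation}
where $A,B,T,T'$ are disjoint, $|T|=|T'|$ and $|A|+|B|+|T|=d$. The term $\nabla_AZ_{A,T,T'}$ is a function of $X_{A\cup T\cup T'}$ which is centered in each argument, and a given set arises as $A\cup T\cup T'$ in at most $9^d$ ways. Hence
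\begin{equation}\label{a1}
\sum_{k=1}^{2d-1}\|\pi_k(F^2)\|_2^2\leq9^d\sum_{0<|A\cup T\cup T'|<2d}E[Z_{A,T,T'}^2]
\end{equation}
and
\begin{equation}\label{a2}
E[F^3]=\sum_{|A\cup T\cup T'|=d}E[F_{A\cup T\cup T'}Z_{A,T,T'}].
\end{equation}
When $A=\emptyset$ and $|T|=d-b$, we have $Z_{\emptyset,T,T'}=(d!^2/b!)(g\otimes_bg)(X_T,X_{T'})$. These terms contribute at most $C_dc(g)^2$ to \eqref{a1}, and exactly $t(g)$ to \eqref{a2}.

When $A\neq\emptyset$, the Cauchy-Schwarz inequality gives $Z_{A,T,T'}^2\leq s_{A\cup T}^2s_{A\cup T'}^2$. The two factors are independent given $X_A$, and $\sum_TE[s_{A\cup T}^2\mid X_A]\leq2^ds_A^2$. Therefore
$$
\sum_{T,T'}E[Z_{A,T,T'}^2\mid X_A]\leq4^ds_A^4,
$$
which proves the first inequality. We also have $\sum_{T,T'}E[F_{A\cup T\cup T'}^2\mid X_A]\leq2^ds_A^2$. By the Cauchy-Schwarz inequality given $X_A$, the terms of \eqref{a2} with a fixed $A\neq\emptyset$ thus contribute at most $C_dE[s_A^3]$, which proves the second one.
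\end{Proof}

\end{document}
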